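\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand\RR{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\E{\mathcal{E}}
\newcommand\LL{\mathcal{L}}
\newcommand\R{\mathcal{R}}
\newcommand\Sch{\mathcal{S}}
\newcommand\V{\mathcal{V}}
\newcommand\Y{\mathcal{Y}}
\newcommand\Z{\mathcal{Z}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\Oi{O(t^\infty)}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minimal mass asymptotics for gKdV: a short proof]{A short proof of the sharp asymptotics for the minimal mass solution of critical gKdV}
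\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the minimal mass solution of the quintic generalized KdV equation, blowing up as $t\downarrow0$.
Combet and Martel proved that $S(t)$ has an expansion in every Sobolev norm, a tail $-\frac12\|Q\|_{L^1}|x|^{-3/2}$ on the left of the soliton, exponential decay on the right, and zero integral.

We give a short proof of these results.
We construct an approximate solution $U$ which contains the tail, and we show that $S-U$ vanishes to infinite order at $t=0$ in the Schwartz space.
The main step is one linear energy estimate, which needs no virial inequality.
The error term in the tail improves from $|x|^{-3/2-1/21}$ to $|x|^{-7/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimal mass blow up for critical (gKdV)}

This paper concerns the equation
\be \label{kdv}
\mathrm{(gKdV)}\qquad \E(u):=u_t+(u_{xx}+u^5)_x=0,\qquad x\in\RR.
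\ee
Its $H^1$ solutions, constructed in~\cite{KPV}, conserve $\|u\|_{L^2}$ and $E(u)=\frac12\int u_x^2-\frac16\int u^6$.
Data in $H^\infty=\bigcap_m H^m$ give solutions of class $\C^1$ in time with values in $H^\infty$, which can be continued as long as their $H^2$ norm is bounded~\cite{Kato}.
The symmetries of~\eqref{kdv} are the translations in time and space, the sign change, the reflection $(t,x)\mapsto(-t,-x)$ and the scaling $u\mapsto\mu^{1/2}u(\mu^3t,\mu x)$.

Let $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$ be the ground state, so that $Q''+Q^5=Q$.
By Weinstein's inequality~\cite{W1983}, no $H^1$ solution with $\|u\|_{L^2}<\|Q\|_{L^2}$ blows up.
Martel, Merle and Rapha\"el settled the threshold case.

\begin{theorem}[The minimal mass solution {\cite[Theorem~1.3]{MMR2}}] \label{thm:MMR}
\leavevmode
\begin{enumerate}[label=\emph{(\roman*)}]
\item \emph{Existence.} Equation~\eqref{kdv} has a solution $S\in\C((0,+\infty),H^1)$ with $\|S(t)\|_{L^2}=\|Q\|_{L^2}$ such that, for some constant $c_0$,
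\be \label{d:S}
\lim_{t\downarrow0}\left\|S(t)-t^{-\frac12}Q\left(\frac{\cdot+\frac1t}{t}+c_0\right)\right\|_{L^2}=0.
\ee
\item \emph{Uniqueness.} Every $H^1$ solution with $\|u\|_{L^2}=\|Q\|_{L^2}$ which blows up in finite time is the image of $S$ by a symmetry.
\end{enumerate}
\end{theorem}

\subsection{Previous results and related methods}

The precise behavior of $S$ near $t=0$ was found by Combet and Martel~\cite{CM1}, who then used it to build multi-bubble solutions~\cite{CM2}.
Their proof is the only one we know.
It decomposes the solution around a truncated profile depending on three modulation parameters.
The remainder is controlled by the energy--virial functional of~\cite{MMR1}, which rests on a coercivity property from~\cite{MM}, and by two families of higher order functionals.
Since the truncation removes the tail, the tail is recovered afterwards from the mass of the remainder, through an iteration of localized estimates and a separate argument for its sign.
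The energy--virial functional is also central in later constructions, such as~\cite{CM2,MP}.

We follow a scheme which is well known for Schr\"odinger equations: if an approximate solution is accurate to high order, then a linear estimate with a polynomial loss suffices to correct it.
See Bourgain and Wang~\cite{BW} and Merle, Rapha\"el and Szeftel~\cite{MRS}, and see Perelman~\cite{Pe} for approximate solutions obtained by matching expansions in several regions.
For the description of KdV solutions by power series at spatial infinity, modulo the Schwartz space, see Bondareva~\cite{Bo}.

\subsection{Main results}

We prove the two main theorems of~\cite{CM1} in the following form.

\begin{theorem}[Time asymptotics] \label{thm:time}
There exist $T_0>0$ and functions $Q_k\in\Sch(\RR)$, $k\geq0$, with $Q_0=Q$, such that for all $m\geq0$ and $t\in(0,T_0]$,
\be \label{th:time}
\left\|\partial_x^mS(t)-\sum_{k=0}^{m}t^{2k-m-\frac12}\,Q_k^{(m-k)}\left(\frac{\cdot+\frac1t}{t}+c_0\right)\right\|_{L^2}\leq C_m t^{1+m}.
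\ee
In particular, the left-hand side still tends to $0$ if the sum is stopped at $k=[m/2]$, and~\eqref{d:S} holds in $H^1$.
\end{theorem}

\begin{theorem}[Space asymptotics] \label{thm:space}
There exists $T_0>0$ such that the following holds for all $t\in(0,T_0]$ and $m\geq0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item \emph{Tail on the left.} For $x\leq-\frac1t-1$,
\be \label{th:left}
\left|\partial_x^m\left(S(t,x)+\tfrac12\|Q\|_{L^1}|x|^{-\frac32}\right)\right|\leq C_m|x|^{-\frac72-m}.
\ee
In particular, $|\partial_x^mS(t,x)|\leq C_m'|x|^{-\frac32-m}$ in this region.
\item \emph{Decay on the right.} For all $x\in\RR$,
\be \label{th:right}
|\partial_x^mS(t,x)|\leq C_m\,t^{-\frac12-m}\exp\left(-\frac{x+\frac1t}{8t}\right).
\ee
\item \emph{Integral.} The function $S(t)$ is integrable and $\int S(t,x)\,dx=0$.
\end{enumerate}
\end{theorem}

\noindent\emph{Comments on the results.}

\smallskip

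\emph{1.} These theorems are due to Combet and Martel; the rate in~\eqref{th:time} is the one recorded in~\cite[Theorem~1.3]{CM2}.
Our contribution is the proof, together with two refinements.
In~\cite{CM1}, the tail is identified for $m=0$, with an error $|x|^{-3/2-1/21}$, and the exponential rate on the right is allowed to depend on $m$.
In fact we obtain a complete expansion of the tail, see~\eqref{fulltail}.

\smallskip

\emph{2.} No result of~\cite{CM1} is used.
We rely on the local Cauchy theory, on the classical properties of the linearized operator (Lemma~\ref{le:L}) and on Theorem~\ref{thm:MMR}.
As in~\cite{CM1}, the last of these serves only to recognize $S$ in the solution that has been constructed.

\subsection{Strategy and outline of the proofs}

In Section~\ref{sec:U}, we build a function $U$ with $\E(U)=\Oi$ in the Schwartz space.
Near the soliton we use the formal profile at all orders introduced in~\cite[Section~2.1]{CM1}, whose first terms come from~\cite{MMR1}.
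Its coefficients grow polynomially on the left.
Instead of cutting them off, we sum their polynomial parts into a tail $V\sim-\frac12\|Q\|_{L^1}|x|^{-3/2}$.
All the asymptotics stated above are then visible on $U$.

In Section~\ref{sec:time}, we prove that $S-U=\Oi$, by the compactness scheme of Merle~\cite{Me} and Martel~\cite{Ma}.
We need to know that the flow linearized at $U$ loses only powers of $t$.
We use the linearized energy, after removing the directions $U_x$ and $U_t$ given by translations in space and time (these symmetries are also modulated in~\cite{CM2}).
The obstacle is that these directions have a tail, proportional to $V_x$, and a direct estimate of its contribution gives a loss $e^{C/t}$.
The new idea is to weight the mass term of the energy by $t|x|$ on the left of the soliton.
This weight turns $V_x$ into a multiple of $V$, because $xV_x\approx-\frac32V$.
The component of the perturbation along $V$ is then controlled by the conservation of mass and energy.
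This observation replaces the virial argument.

Section~\ref{sec:space} deduces Theorem~\ref{thm:space}.

\subsection{Notation}

We write $(f,g)=\int fg$ and $\|f\|=\|f\|_{L^2}$, and we set $\langle x\rangle=(1+x^2)^{1/2}$,
\[
\Lambda f=\tfrac12f+yf',\qquad Lf=-f''+f-5Q^4f,\qquad \ell=\tfrac12\textstyle\int Q.
\]
The Schwartz space is $\Sch$, and $\Y$ is the Fr\'echet space of functions $f$ with $\cosh(y/2)f\in\Sch$.
We fix a smooth function $h$ with $0\leq h\leq1$, $h=1$ on $(-\infty,-1]$ and $h=0$ on $[0,+\infty)$.

A quantity is $\Oi$ if it is $O(t^\nu)$ for every $\nu$. In a Fr\'echet space, this is required of each seminorm.
We use Borel's lemma: every formal power series with coefficients in a Fr\'echet space $X$ is the Taylor series at $0$ of a function in $\C^\infty([0,1],X)$.
We also use that, if $\Omega$ is a half-line,
\be \label{interp}
\|f\|_{H^m(\Omega)}^2\leq C_m\|f\|_{L^2(\Omega)}\|f\|_{H^{2m}(\Omega)},
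\ee
with $C_m$ independent of $\Omega$.

\section{An approximate solution at all orders} \label{sec:U}

For a constant $c$, which is fixed in Lemma~\ref{le:inner}, let
\[
\xi(t)=-\frac1t-ct,\qquad y=\frac{x-\xi(t)}t=\frac{x+\frac1t}t+c,\qquad \zeta=-tx=1-t^2(y-c).
\]
To a function $f(t,y)$ we associate $[f](t,x)=t^{-1/2}f(t,y)$, which has the same $L^2$ norm in space.
Since $t^2\xi'=1-ct^2$, we have $t^3\E([W])=[\R(W)]$, where
\[
\R(W)=(W_{yy}-W+W^5)_y+t^2\left(tW_t-\Lambda W+cW_y\right).
\]

\subsection{Formal profile near the soliton}

The following facts are classical; see~\cite{W1985} and~\cite[Lemma~2.1]{MMR1}.

\begin{lemma}[Properties of $L$] \label{le:L}
We have $LQ'=0$ and $L\Lambda Q=-2Q$.
Every $L^2$ function orthogonal to $Q'$ belongs to $L(H^2)$.
There exists $\mu_0>0$ such that, for all $f\in H^1$,
\be \label{coer}
(Lf,f)\geq\mu_0\|f\|_{H^1}^2-\mu_0^{-1}\left\{(f,Q)^2+(f,\Lambda Q)^2+(f,y\Lambda Q)^2\right\}.
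\ee
\end{lemma}

Let $\Z=\Y\oplus h\,\RR[y]$.
This algebra is stable under $\partial_y$ and under multiplication by $y$.
If $f-hp\in\Y$ with $p\in\RR[y]$, we call $p$ the \emph{polynomial part} of $f$.
Taking the polynomial part commutes with products, with $\partial_y$ and with multiplication by $y$.

\begin{lemma} \label{le:solve}
If $f\in\Z$ and $(f,Q)=0$, then $(Lg)'=f$ for some $g\in\Z$.
\end{lemma}

\begin{proof}
The function $F=-\int_y^{+\infty}f$ belongs to $\Z$ and $(F,Q')=0$.
Let $q$ be its polynomial part and let $p=q+q''+q^{(4)}+\cdots$, so that $p-p''=q$.
Then $F-L(hp)$ belongs to $\Y$ and is orthogonal to $Q'$, hence equals $Lg_0$ with $g_0\in H^2$.
From $g_0=\frac12e^{-|\cdot|}*(Lg_0+5Q^4g_0)$ and induction on the number of derivatives, $g_0\in\Y$.
Take $g=g_0+hp$.
\end{proof}

Since $(\Lambda Q,Q)=0$, we can fix $P\in\Z$ with $(LP)'=\Lambda Q$.
At $-\infty$, $LP$ tends to $-\int\Lambda Q=\ell$, so the polynomial part of $P$ is the constant $\ell$.
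We repeat two computations of~\cite{MMR1}:
\begin{align*}
2(P,Q)&=-(LP,\Lambda Q)=-\int(LP)(LP)'=\tfrac12\ell^2,\\
(\Lambda P,Q)&=-(P,(LP)')=\tfrac12\ell^2+10\int Q^3Q'P^2.
\end{align*}
They give
\be \label{flux}
(P,Q)=\tfrac14\ell^2\neq0,\qquad\left(\Lambda P+10(Q^3P^2)',Q\right)=2(P,Q).
\ee

\begin{lemma}[Formal profile] \label{le:inner}
There exist $c\in\RR$ and a formal series $\wh W=\sum_{k\geq0}t^{2k}W_k(y)$ with coefficients in $\Z$ such that $\R(\wh W)=0$, $W_0=Q$ and $W_1+P\in\operatorname{span}(\Lambda Q,Q')$.
\end{lemma}

\begin{proof}
We first find formal series $Q_b=Q+bP+\sum_{k\geq2}b^kP_k$, with $P_k\in\Z$, and $\theta(b)=\sum_{k\geq0}\theta_kb^k$ such that
\[
(Q_b''-Q_b+Q_b^5)'+b\Lambda Q_b-b^2\theta(b)\,\partial_bQ_b=0.
\]
This holds at orders $0$ and $1$.
At order $k\geq2$, it reads $(LP_k)'=f_k-\theta_{k-2}P$, where $f_k\in\Z$ involves only the $P_j$ with $j<k$ and the $\theta_j$ with $j<k-2$.
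We take $\theta_{k-2}=(f_k,Q)/(P,Q)$ and apply Lemma~\ref{le:solve}.
Since $f_2=\Lambda P+10(Q^3P^2)'$, \eqref{flux} gives $\theta_0=2$. Write $\theta(b)=2+b\,\wt\theta(b)$.

By the chain rule, $\lambda^{-1/2}Q_b((x-\sigma)/\lambda)$ is a formal solution of~\eqref{kdv} provided that
\[
b=-\lambda^2\lambda',\qquad\lambda^3b'=-b^2\theta(b),\qquad\lambda^2\sigma'=1.
\]
Given the first relation, the second one reduces to the regular equation
\[
\lambda''=-\lambda(\lambda')^3\,\wt\theta(-\lambda^2\lambda').
\]
It has a unique formal solution with $\lambda(0)=0$ and $\lambda'(0)=1$.
This solution is odd, since $-\lambda(-t)$ is another one.
So $\lambda^{-2}$ is an even Laurent series, and it has an odd primitive $\sigma=-\frac1t-ct+O(t^3)$. This defines $c$.
Now $t/\lambda-1$, $(\xi-\sigma)/\lambda$ and $b=-t^2+\cdots$ are series in $t^2$ without constant term.
We obtain $\wh W$ by expanding
\[
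\left(\frac t\lambda\right)^{1/2}Q_b\left(\frac t\lambda\,y+\frac{\xi-\sigma}\lambda\right)
\]
with Taylor's formula at the point $y$.
\end{proof}

Let $p_k$ be the polynomial part of $W_k$.
Then $p_0=0$, $p_1=-\ell$, and $\wh p=\sum_kt^{2k}p_k$ also satisfies $\R(\wh p)=0$.

\subsection{Formal tail}

We now recognize $\wh p$ as the expansion, near the soliton, of a series in negative powers of $|x|$.

\begin{lemma}[Formal tail] \label{le:outer}
There exist polynomials $a_k(t)$, $k\geq2$, with $a_2=-\ell$ and $a_3=0$, such that the formal series
$\wh V=\sum_{k\geq2}a_k(t)|x|^{\frac12-k}$, for $x<0$, satisfies $\E(\wh V)=0$ and
\be \label{match}
t^{\frac12}\wh V=\sum_{k\geq2}a_k(t)\,t^k\left(1-t^2(y-c)\right)^{\frac12-k}=\wh p,
\ee
as formal series in $t$ with coefficients in $\RR[y]$.
Moreover, $\deg p_k\leq k-1$ for $k\geq1$.
\end{lemma}

\begin{proof}
With the convention $a_k=0$ for $k<2$, the equation $\E(\wh V)=0$ means that
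\[
a_k'=-\left(k-\tfrac72\right)\left(k-\tfrac52\right)\left(k-\tfrac32\right)a_{k-3}-\left(k-\tfrac32\right)\sum_{k_1+\cdots+k_5=k+1}a_{k_1}\cdots a_{k_5}.
\]
The right-hand side involves only indices smaller than $k$.
Hence any choice of the numbers $a_k(0)$ gives polynomials $a_k$, and $a_2$, $a_3$ are constant.
We take $a_k(0)=0$ for odd $k$, so that $a_k$ has the parity of $k$, by induction.
The middle term of~\eqref{match} is then of the form $\sum_{n\geq1}t^{2n}q_n(y)$, and it solves $\R=0$ by the chain rule.
Since $a_k(t)t^k=O(t^2)$ and each factor $y$ comes with a factor $t^2$, we have $\deg q_n\leq n-1$.

Suppose that $a_{2j}(0)$ has been chosen for $j<n$, in such a way that $q_j=p_j$ for $j<n$.
The terms of order $t^{2n}$ in the equation $\R=0$ show that $d=q_n-p_n$ satisfies $d'''=d'$.
As $d$ is a polynomial, it is constant.
Adding $\delta$ to $a_{2n}(0)$ adds $\delta$ to $q_n$ and does not change $q_j$ for $j<n$.
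So we can achieve $q_n=p_n$. For $n=1$, this gives $a_2=-\ell$.
\end{proof}

\subsection{Definition and estimates of the approximate solution}

By Borel's lemma, there exist $g\in\C^\infty([0,1],\Y)$ with Taylor series $\sum_kt^{2k}(W_k-hp_k)$ at $t=0$, and $\V\in\C^\infty([0,1]^2)$ such that $\V(t,r)$ has Taylor series $\sum_ka_k(t)r^k$ at $r=0$.
For $x\leq-1$, let $V(t,x)=|x|^{1/2}\V(t,1/|x|)$.
Then $\E(V)$ and its derivatives decay faster than any power of $|x|$, uniformly in $t$, and
\be \label{V}
\left|\partial_t^j\partial_x^m\left(V+\ell|x|^{-\frac32}\right)\right|\lesssim|x|^{-\frac72-m}\qquad(j,m\geq0).
\ee
Let $T>0$ be so small that $\zeta\geq\frac12$ and $|x|=\zeta/t\geq1$ when $0<t\leq T$ and $y\leq0$.
We define
\[
U=[g]+h(y)V,\qquad\Psi=\E(U).
\]
Thus $U=[W]$, with $W=g+h\wt V$ and $\wt V(t,y)=t^{1/2}V=\zeta^{1/2}\V(t,t/\zeta)$.
The function $\wt V$ is smooth on $[0,T]\times(-\infty,0]$, and each of its derivatives grows at most polynomially in $y$.
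By~\eqref{match}, its Taylor series at $t=0$ is $\wh p$. Hence that of $W$ is $\wh W$.

\begin{lemma}[Error term] \label{le:Psi}
As functions of $x$, $\Psi$ and $\Psi_t$ are $\Oi$ in $\Sch$, and $\|e^{y/2}\Psi\|=\Oi$.
\end{lemma}

\begin{proof}
We have $\Psi=h\,\E(V)+t^{-3}[\wt g]$, where $\wt g=\R(W)-h\R(\wt V)$.
Each term of $\wt g$ contains $g$, a derivative of $g$, a derivative of $h$, or $h^5-h$ as a factor. Therefore $\wt g\in\C^\infty([0,T],\Y)$.
Its Taylor series at $t=0$ is $\R(\wh W)-h\R(\wh p)=0$, so $\wt g$ and $\wt g_t$ are $\Oi$ in $\Y$.
The term $h\,\E(V)$ decays rapidly in $x$ and is supported where $|x|\geq\frac1{2t}$ and $y\leq0$.
In both terms, passing between the variables $x$ and $y$ costs only powers of $t$.
\end{proof}

By~\eqref{V}, for $y\leq0$ and $j\geq0$,
\be \label{tV}
|\partial_y^j\wt V|\lesssim t^{2+2j}\zeta^{-\frac32-j},\qquad\text{and}\qquad\|\zeta^{-1}\|_{L^2(y<0)}\lesssim t^{-1}.
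\ee
Since $g=Q+O(t^2)$ in $\Y$, it follows that $U(t)\in H^\infty$ and
\begin{gather}
\|W-Q\|\lesssim t,\qquad\|W-Q\|_{L^\infty}+\|\partial_y^j(W-Q)\|\lesssim t^2\quad(j\geq1), \label{WQ}\\
|\partial_x^jU|\lesssim t^{-\frac12-j}\quad(j\geq0),\qquad|U_t|+\left(\langle x\rangle+e^{y/2}\right)(|U|+|U_x|)\lesssim t^{-4}. \label{Ubd}
\end{gather}

\section{Time estimates} \label{sec:time}

This section is devoted to the following result, from which Theorem~\ref{thm:time} follows in a few lines.

\begin{proposition} \label{pr:main}
We have $c=c_0$, and there exists $T_0>0$ such that $S-U=\Oi$ in $\Sch$ on $(0,T_0]$.
\end{proposition}

Let $A=5U^4$ and $\D f=f_t+(f_{xx}+Af)_x$.
The function $u=U+w$ solves~\eqref{kdv} if and only if
\be \label{eqw}
\D w=-\partial_xN-\Psi,\qquad N=(U+w)^5-U^5-5U^4w.
\ee
We work on intervals $I=[t_0,t_1]\subset(0,T]$.
\emph{The constants in the conclusions of the lemmas below may depend on those in the assumptions, but never on $I$.}
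We use two identities obtained by integration by parts, the second of which is Kato's~\cite{Kato}:
\begin{align}
\frac d{dt}(f,\rho)&=(\D f,\rho)+(f,\rho_t+\rho_{xxx}+A\rho_x), \label{adj}\\
\frac d{dt}\int\psi f^2&=\int(\psi_t+\psi_{xxx})f^2-3\int\psi_xf_x^2+2\int\psi f(f_t+f_{xxx}). \label{kato}
\end{align}

\subsection{Linear estimate}

Let $\omega(y)=-yh(y)\geq0$ and
\[
\phi=1+t^2\omega(y),\qquad\LL=-t^2\partial_x^2+\phi-t^2A,\qquad\|f\|_*^2=\int\left(t^2f_x^2+\phi f^2\right).
\]
Note that $\phi\geq1$, that $\phi=\zeta+O(t^2)$ for $y\leq0$, and that $\LL[f]=[-f_{yy}+\phi f-5W^4f]$.
Set
\[
Z_1=tU_x,\qquad Z_2=-t(U_t+\xi'U_x),\qquad K=U_{xx}+U^5.
\]

\begin{lemma}[The two translation directions] \label{le:Z}
With errors measured in $L^2$,
\begin{alignat}{2}
U&=[Q]+hV+O(t^2),\qquad&t^2K&=[Q]+O(t^2), \label{UK}\\
\LL Z_1&=O(t^2),\qquad&\LL Z_2&=-2[Q]-\tfrac32hV+O(t^2), \label{LZ}\\
Z_1&=[Q']+O(t),\qquad&Z_2&=[\Lambda Q]+O(t). \label{Z0}
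\end{alignat}
Moreover, $\|Z_1\|_*+\|Z_2\|_*\lesssim1$ and $\langle y\rangle|Z_1|+|Z_2|\lesssim t^{-1/2}$.
\end{lemma}

\begin{proof}
The first part of~\eqref{UK} is the definition of $U$.
The second follows from $t^2K=[W_{yy}+W^5]$, \eqref{WQ} and $|W^5-Q^5|\lesssim t^2(W^4+Q^4)$.

Let $R=t^{-1}hV_x=[ht^{-2}\wt V_y]$.
Using $(\partial_t+\xi'\partial_x)y=-y/t$, we find
\begin{align*}
Z_1&=[g_y+h'\wt V]+t^2R,\\
Z_2&=[\Lambda g-tg_t+yh'\wt V]-(1-ct^2)R-[ht^{3/2}V_t].
\end{align*}
The first brackets on the right contain respectively $Q'+O(t^2)$ and $\Lambda Q+O(t^2)$, with errors in $\Y$.
By~\eqref{V} and~\eqref{tV}, for $y\leq0$,
\be \label{tails}
|\partial_y^j(t^{-2}\wt V_y)|\lesssim t^{2+2j}\zeta^{-\frac52},\qquad|\partial_y^j(t^{3/2}V_t)|\lesssim t^5\zeta^{-\frac72}.
\ee
This gives $\|R\|\lesssim t$, \eqref{Z0} and the last assertion of the lemma.

We turn to~\eqref{LZ}.
If $f$ is bounded in $\Y$, then $\LL[f]=[Lf]+O(t^2)$, by~\eqref{WQ} and $|\phi-1|\leq t^2|y|$.
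By~\eqref{tails} and $\|W^4\|\lesssim1$, we have $\LL[ht^{3/2}V_t]=O(t^4)$ and $\LL R=\phi R+O(t^2)$.
Finally, $\phi=-tx+O(t^2)$ on the support of $h$, and $xV_x=-\frac32V+O(|x|^{-7/2})$ by~\eqref{V}. Hence
\[
\phi R=-hxV_x+O(t^3)=\tfrac32hV+O(t^3).
\]
We conclude using $LQ'=0$, $L\Lambda Q=-2Q$ and $\|hV\|\lesssim t$.
\end{proof}

\begin{lemma}[Linear estimate] \label{le:lin}
There exists $\nu_0\geq10$ such that, after reducing $T$, the following holds for all $\nu\geq\nu_0$.
If $w\in\C^1(I,\Sch)$ satisfies $w(t_0)=0$, $\|w\|_*\leq1$ and $\|\D w\|_*\lesssim t^\nu$ on $I$, then $\|w\|_*\lesssim t^{\nu-5}$ on $I$.
\end{lemma}

\begin{proof}
In this proof, $C$, $C_1$ and $\mu_1$ are universal, whereas $\lesssim$ and $O$ may depend on $\nu$ and on the constant in the assumption.

\medskip

\textbf{Step 1. Decomposition.}
Let $\rho_1=y\Lambda Q$ and $\rho_2=\Lambda Q$.
By~\eqref{Z0}, parity and $(Q,\Lambda Q)=0$, the matrix with entries $(Z_i,[\rho_j])$ tends to $\|\Lambda Q\|^2\,\mathrm{Id}$ as $t\downarrow0$.
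For $T$ small, we can therefore write
\[
w=\eta+\alpha(t)U_x+\beta(t)U_t,\qquad(\eta,[\rho_1])=(\eta,[\rho_2])=0,
\]
where $\alpha$ and $\beta$ are $\C^1$, vanish at $t_0$ and are $O(t^{-1})$.
The functions $\eta$, $\eta_t$ and their space derivatives are $O(|x|^{-5/2})$ at infinity, which justifies the computations below.
Since $\D U_x=\Psi_x$ and $\D U_t=\Psi_t$,
\be \label{eqeta}
\D\eta=F+m_1Z_1+m_2Z_2,\qquad F=\D w-\alpha\Psi_x-\beta\Psi_t,\qquad\|F\|_*\lesssim t^\nu,
\ee
where $m_1$ and $m_2$ are defined by
\be \label{ab}
\alpha'=t\xi'm_2-tm_1,\qquad\beta'=tm_2.
\ee
For $\rho=[\rho_j]$, we have $\|\rho_t+\rho_{xxx}+A\rho_x\|\leq Ct^{-3}$. Thus~\eqref{adj} and the orthogonality conditions give
\be \label{mod}
|m_1|+|m_2|\leq Ct^{-3}\|\eta\|_*+O(t^\nu).
\ee

\textbf{Step 2. Conservation laws.}
The expression $\rho_t+\rho_{xxx}+A\rho_x$ equals $\Psi$ for $\rho=U$, and $\Psi_{xx}+A\Psi$ for $\rho=K$.
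Integrating~\eqref{adj} from $t_0$ and using $\|K\|\lesssim t^{-2}$, we get
\[
|(w,U)|+t^2|(w,K)|\lesssim t^{\nu+1}.
\]
The same bound holds for $\eta$, because
\[
(U_x,U)=(U_x,K)=0,\qquad(U_t,U)=(\Psi,U),\qquad(U_t,K)=(\Psi,K).
\]
By~\eqref{UK}, $\eta$ is therefore almost orthogonal to both $[Q]$ and $hV$. With~\eqref{LZ}, we obtain
\be \label{orth}
|(\eta,[Q])|+|(\eta,\LL Z_1)|+|(\eta,\LL Z_2)|\leq Ct^2\|\eta\|_*+O(t^{\nu+1}).
\ee
Let $H=(\LL\eta,\eta)$ and $\eta=[\varepsilon]$.
By~\eqref{WQ}, $H\geq(L\varepsilon,\varepsilon)+\int(\phi-1)\varepsilon^2-Ct^2\|\varepsilon\|^2$.
For $T$ small, \eqref{coer} and~\eqref{orth} give $\mu_1>0$ such that
\be \label{Hcoer}
H\geq\mu_1\|\eta\|_*^2-O(t^{2\nu+2}).
\ee

\textbf{Step 3. Variation of the energy.}
Since $\eta_{xx}+A\eta$ is orthogonal to its derivative,
\[
\frac d{dt}\int\left(\eta_x^2-A\eta^2\right)=-2(\D\eta,\eta_{xx}+A\eta)-\int A_t\eta^2.
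\]
Combining this with~\eqref{kato} for $\psi=\phi$, we find
\begin{multline} \label{dH}
H'=2(\D\eta,\LL\eta)+\int(2t-3\phi_x)\eta_x^2\\
+\int\left\{\phi_t+\phi_{xxx}+A\phi_x-2tA-(t^2A_t+\phi A_x)\right\}\eta^2.
\end{multline}
We have $|A|\leq Ct^{-2}$, $|\phi_x|\leq Ct$, $|\phi_{xxx}|\leq Ct^{-1}$ and $|\phi_t|=|2t\omega-t(y+\xi')\omega'|\leq Ct^{-1}\phi$.
In the remaining coefficient the leading terms cancel:
\[
t^2A_t+\phi A_x=20\,tU^3\left\{(\omega+c)Z_1-Z_2\right\},
\]
and this is bounded by $Ct^{-1}$, by~\eqref{Ubd} and Lemma~\ref{le:Z}.
So the two integrals in~\eqref{dH} are bounded by $Ct^{-1}\|\eta\|_*^2$.
By~\eqref{eqeta}, \eqref{mod} and~\eqref{orth},
\begin{align*}
|(\D\eta,\LL\eta)|&\leq C\|F\|_*\|\eta\|_*+\left(Ct^{-3}\|\eta\|_*+O(t^\nu)\right)\left(Ct^2\|\eta\|_*+O(t^{\nu+1})\right)\\
&\leq Ct^{-1}\|\eta\|_*^2+O(t^{2\nu-3}).
\end{align*}
Using~\eqref{Hcoer}, we conclude that $H'\leq C_1t^{-1}H+O(t^{2\nu-3})$.

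\medskip

\textbf{Step 4. Integration.}
Choose $\nu_0\geq10$ with $2\nu_0-2>C_1$.
Integrating the derivative of $t^{-C_1}H$ from $t_0$, where $H=0$, we get $H\lesssim t^{2\nu-2}$. Hence $\|\eta\|_*\lesssim t^{\nu-1}$.
Then~\eqref{mod} and~\eqref{ab} give $|\alpha|\lesssim t^{\nu-4}$ and $|\beta|\lesssim t^{\nu-2}$.
Since $\|U_x\|_*\lesssim t^{-1}$ and $\|U_t\|_*\lesssim t^{-3}$ by Lemma~\ref{le:Z}, the result follows.
\end{proof}

\subsection{$H^m$ estimates}

Powers of $t$ are now harmless, and higher derivatives are handled by a standard corrected energy, of the kind used in~\cite{Ma,CM1}.

\begin{lemma} \label{le:Hm}
Let $w\in\C^1(I,H^\infty)$ solve~\eqref{eqw}, with $w(t_0)=0$.
If $\|w\|_{H^2}\leq t^3$ and $\|w\|_{H^1}=\Oi$, then $w=\Oi$ in $H^\infty$.
\end{lemma}

\begin{proof}
Let $m\geq2$ and assume that $\|w\|_{H^{m-1}}=\Oi$. With $u=U+w$, the Leibniz rule gives
\[
\partial_x^{m+1}(u^5-U^5)=5u^4\partial_x^{m+1}w+5(m+1)(u^4)_x\partial_x^mw+R_m.
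\]
Each term of $R_m$ is the product of a function bounded by a power of $t^{-1}$ and of between one and five factors $\partial_x^jw$.
Their orders $j$ are at most $m-1$, and add up to at most $m+1$.
We estimate the factor of highest order in $L^2$ by $\|w\|_{H^{m-1}}$, and the next one, if any, in $L^\infty$ by $\|w\|_{H^m}$.
The others have order $j\leq(m+1)/3$, hence $j\leq\max(1,m-2)$, and so they are bounded.
Thus $\|R_m\|\leq\Oi(1+\|\partial_x^mw\|)$, and
\[
\frac d{dt}\|\partial_x^mw\|^2=-(2m+1)\int(5u^4)_x(\partial_x^mw)^2+\Oi\left(1+\|\partial_x^mw\|^2\right).
\]
Next, $\|u^5-U^5\|_{H^m}\lesssim t^{-C_m}\|w\|_{H^m}$ since $w$ is bounded. So~\eqref{kato} with $\psi=A$ gives
\[
\frac d{dt}\int A(\partial_x^{m-1}w)^2=-3\int A_x(\partial_x^mw)^2+\Oi\left(1+\|\partial_x^mw\|^2\right).
\]
Let
\[
G=\|\partial_x^mw\|^2-\frac{2m+1}3\int A(\partial_x^{m-1}w)^2=\|\partial_x^mw\|^2+\Oi.
\]
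Since $|(5u^4-A)_x|\lesssim t^{-5/2}\|w\|_{H^2}\lesssim1$, we obtain $G'\leq CG+\Oi$ for some constant $C$.
Gronwall's lemma yields $\|\partial_x^mw\|=\Oi$, and we conclude by induction.
\end{proof}

\subsection{Weighted estimates}

Let $w$ solve~\eqref{eqw} and let $M=(U+w)^5-U^5-w^5$. By~\eqref{kato},
\be \label{kw}
\frac d{dt}\int\psi w^2=\int\left(\psi_t+\psi_{xxx}+\tfrac53\psi_xw^4\right)w^2-3\int\psi_xw_x^2-2\int\psi w(M_x+\Psi).
\ee
Every term of $M$ contains both $U$ and $w$. So, if $\|w\|_{H^2}\lesssim1$, then~\eqref{Ubd} gives
\be \label{M}
\left(\langle x\rangle+e^{y/2}\right)|M_x|\lesssim t^{-6}(|w|+|w_x|).
\ee
As in~\cite{Kato}, we trade regularity for decay.

\begin{lemma} \label{le:decay}
Let $w\in\C^1(I,H^\infty)$ solve~\eqref{eqw}, with $w(t_0)=0$.
If $w=\Oi$ in $H^\infty$, then $w=\Oi$ in $\Sch$.
\end{lemma}

\begin{proof}
It suffices to prove the following property for arbitrarily large $\kappa$: for every $m$,
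\be \label{ind}
\|w\|_{H^m(|x|>r)}\leq r^{-\kappa}\,\Oi\quad\text{uniformly in }r>0.
\ee
It holds for $\kappa=0$, and it always holds for $r\leq1$. Assume it for some $\kappa$, and let $r\geq1$.
Take $\psi=\chi(x/r)$ in~\eqref{kw}, where $\chi\geq0$ is smooth, vanishes for $|x|\leq\frac12$ and equals $1$ for $|x|\geq1$.
By~\eqref{M} and Lemma~\ref{le:Psi},
\[
\frac d{dt}\int\psi w^2\lesssim t^{-6}r^{-1}\|w\|_{H^1(|x|>r/2)}^2+\|w\|\,\|\Psi\|_{L^2(|x|>r/2)}\leq r^{-2\kappa-1}\,\Oi.
\]
Hence $\|w\|_{L^2(|x|>r)}\leq r^{-\kappa-1/2}\,\Oi$.
By~\eqref{interp} and~\eqref{ind} at order $2m$, \eqref{ind} holds with $\kappa+\frac14$ in place of $\kappa$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:main}}

\leavevmode

\textbf{Step 1. Uniform estimates.}
Let $t_n\downarrow0$, let $u_n$ be the solution of~\eqref{kdv} with $u_n(t_n)=U(t_n)$, and let $w_n=u_n-U$.
On a compact interval of existence $[t_n,t_1]\subset(0,T]$, the assumption of Lemma~\ref{le:decay} holds trivially, with constants depending on the interval.
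So $w_n$ is bounded in $\Sch$ there. It is then continuous with values in $\Sch$, and $\C^1$ by~\eqref{eqw}.

Consider any such interval on which
\be \label{boot}
\|w_n\|_*+\|w_n\|_{H^2}\leq t^{\nu_0}.
\ee
The function $N$ is at least quadratic in $w_n$, and each term of $N_x$ contains an undifferentiated factor $w_n$. By~\eqref{Ubd},
\[
\|\phi^{1/2}N_x\|\lesssim t^{-\frac52}\|w_n\|_{H^2}\|\phi^{1/2}w_n\|,\qquad\|N_{xx}\|\lesssim t^{-\frac72}\|w_n\|_{H^2}\|w_n\|_{H^1}.
\]
Therefore $\|N_x\|_*\lesssim t^{-4}\|w_n\|_{H^2}\|w_n\|_*\leq t^6\|w_n\|_*$.
If $\|w_n\|_*\lesssim t^\nu$ for some $\nu\geq\nu_0$, then $\|\D w_n\|_*\lesssim t^{\nu+6}$, and Lemma~\ref{le:lin} gives $\|w_n\|_*\lesssim t^{\nu+1}$.
By induction, $\|w_n\|_*=\Oi$. Lemmas~\ref{le:Hm} and~\ref{le:decay} now show that
\be \label{unif}
w_n=\Oi\quad\text{in }\Sch,
\ee
with constants independent of $n$ and $t_1$.
In particular, there exists $T_0\in(0,T]$, independent of $n$ and $t_1$, such that~\eqref{boot} holds with an extra factor $\frac12$ for $t\leq T_0$.
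By continuity, $u_n$ exists and satisfies~\eqref{boot} and~\eqref{unif} on the whole of $[t_n,T_0]$.

\medskip

\textbf{Step 2. Passing to the limit.}
By~\eqref{unif} and~\eqref{eqw}, $w_n$ and $\partial_tw_n$ are bounded in $\Sch$, and bounded subsets of $\Sch$ are relatively compact.
By Ascoli's theorem, a subsequence of $(w_n)$ converges in $\Sch$, locally uniformly on $(0,T_0]$.
The limit $w$ solves~\eqref{eqw} and is $\Oi$ in $\Sch$.

\medskip

\textbf{Step 3. Identification.}
The solution $u=U+w$ of~\eqref{kdv} satisfies $\|u-[Q]\|\to0$ and $t\|u_x\|\to\|Q'\|$ as $t\downarrow0$, by~\eqref{WQ}.
So it has the mass of $Q$ and blows up as $t\downarrow0$.
As this is also the only blow up of $S$, Theorem~\ref{thm:MMR}~(ii) gives
\[
u(t,x)=\epsilon\mu^{1/2}S(\mu^3t,\mu x+x_0)\quad\text{for some }\epsilon=\pm1,\ \mu>0,\ x_0\in\RR.
\]
By~\eqref{d:S}, the right-hand side is asymptotic in $L^2$ to a rescaled copy of $\epsilon Q$, of width $\mu^2t$ and center $-\mu^{-4}t^{-1}-c_0\mu^2t-x_0/\mu$.
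The left-hand side is asymptotic to the copy of $Q$ of width $t$ and center $-t^{-1}-ct$.
Hence the signs agree, the ratio of the widths tends to $1$, and the centers differ by $o(t)$.
This forces $\epsilon=\mu=1$, $x_0=0$ and $c=c_0$. Thus $u=S$. \qed

\subsection{Proof of Theorem~\ref{thm:time}}

Set $Q_k=W_k^{(k)}$.
By Lemma~\ref{le:outer}, $p_k^{(m)}=0$ for $k\leq m$. In particular, $Q_k\in\Y\subset\Sch$.
The function $\partial_y^mW-h\,\partial_y^m\wt V$ belongs to $\C^\infty([0,T],\Y)$, and its Taylor series at $t=0$ is $\sum_kt^{2k}(W_k^{(m)}-hp_k^{(m)})$.
Moreover, $\|h\,\partial_y^m\wt V\|\lesssim t^{2m+1}$ by~\eqref{tV}. Hence
\[
\Big\|\partial_y^mW-\sum_{k=0}^mt^{2k}Q_k^{(m-k)}\Big\|\lesssim t^{2m+1}.
\]
Since $\partial_x^mU=t^{-m}[\partial_y^mW]$, Proposition~\ref{pr:main} gives~\eqref{th:time}.
The term of index $k$ in~\eqref{th:time} has $L^2$ norm $O(t^{2k-m})$, which tends to $0$ when $k>[m/2]$.
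The cases $m=0$ and $m=1$ give the convergence in $H^1$. \qed

\begin{remark}
The value of the energy found in~\cite{CM1} also follows.
By~\eqref{WQ}, $E(Q)=0$ and Lemma~\ref{le:inner},
\[
t^2E(U)=E(W)=-t^2(W_1,Q)+O(t^4)=t^2(P,Q)+O(t^4).
\]
Letting $t\downarrow0$, we get $E(S)=(P,Q)=\frac1{16}\|Q\|_{L^1}^2$.
\end{remark}

\section{Space estimates} \label{sec:space}

We prove Theorem~\ref{thm:space}, reducing $T_0$ when needed. By Proposition~\ref{pr:main},
\be \label{dec}
S=[g]+h(y)V+w,\qquad w=\Oi\ \text{ in }\Sch.
\ee

\subsection{The tail on the left}

Let $x=-\frac1t-X$ with $X\geq1$.
Then $X/t\geq\max(X,1/t)\geq|x|/2$. For $T_0$ small, it follows that $y=c_0-X/t\leq-|x|/4<-1$.
So $h=1$ near $y$.
Since also $1/t\leq|x|$, we have $|\partial_x^m[g]|\lesssim|x|^{m+1/2}e^{-|x|/8}$.
Thus every space derivative of $S-V$ decays faster than any power of $|x|$ in this region, uniformly in $t$.
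By the definition of $V$, for all $J\geq2$ and $m\geq0$,
\be \label{fulltail}
\Big|\partial_x^m\Big(S(t,x)-\sum_{k=2}^Ja_k(t)|x|^{\frac12-k}\Big)\Big|\leq C_{J,m}|x|^{-\frac12-J-m}\qquad\text{for }x\leq-\tfrac1t-1.
\ee
As $a_2=-\frac12\|Q\|_{L^1}$ and $a_3=0$, the case $J=3$ is~\eqref{th:left}.

\subsection{Exponential decay on the right}

By~\eqref{Ubd} and $g\in\C^\infty([0,1],\Y)$, we have $|\partial_x^mU|\lesssim t^{-1/2-m}\min(1,e^{-y/2})$. It remains to estimate $w$.

For $0<\delta<1$, let $\psi_\delta(y)=e^{y/2}/(1+\delta e^{y/2})$.
This function is bounded and increasing, with $\psi_\delta\leq e^{y/2}$ and $|\psi_\delta'''|\leq\frac14\psi_\delta'$.
For $\psi=\psi_\delta(y)$,
\[
\psi_t+\psi_{xxx}+\tfrac53\psi_xw^4=t^{-3}\left\{\psi_\delta'''-\left(1+t^2(y-c_0)-\tfrac53t^2w^4\right)\psi_\delta'\right\}.
\]
For $T_0$ small, this is nonpositive when $y\geq0$. When $y\leq0$, it is $O(t^{-3})$ uniformly in $\delta$.
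Since $\psi_x\geq0$, \eqref{kw}, \eqref{M} and Lemma~\ref{le:Psi} give
\[
\frac d{dt}\int\psi w^2\leq Ct^{-6}\|w\|_{H^1}^2+2\|w\|\,\|e^{y/2}\Psi\|=\Oi,
\]
uniformly in $\delta$.
For fixed $\delta$, $\int\psi w^2\to0$ as $t\downarrow0$.
Integrating from $0$ and then letting $\delta\to0$, we get $\int e^{y/2}w^2=\Oi$.
Applying~\eqref{interp} on the half-line $\{y>y_0\}$, we obtain $\|w\|_{H^{m+1}(y>y_0)}\leq e^{-y_0/8}\,\Oi$, uniformly in $y_0\in\RR$.
Hence $|\partial_x^mw|\leq e^{-y/8}\,\Oi$, and~\eqref{th:right} follows.

\subsection{Integral of $S(t)$}

By~\eqref{dec} and~\eqref{V},
\[
\|S(t)\|_{L^1}\lesssim t^{\frac12}+\int_{|x|>\frac1{2t}}|x|^{-\frac32}\,dx\lesssim t^{\frac12}.
\]
Also by~\eqref{dec}, $S_{xx}+S^5\to0$ as $|x|\to\infty$, locally uniformly in $t\in(0,T_0]$.
Integrating~\eqref{kdv} over $[t,t']\times[-r,r]$ and letting $r\to\infty$, we see that $\int S(t)$ does not depend on $t$.
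Since it tends to $0$ as $t\downarrow0$, it vanishes.
The proof of Theorem~\ref{thm:space} is complete. \qed

\end{document}
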